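\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\ALG}{\text{\normalfont\scshape Alg}}
\newcommand{\OPT}{\text{\normalfont\scshape Opt}}
\newcommand{\tandem}{\text{\normalfont\scshape Tandem}}
\newcommand{\Eager}{\text{\normalfont\scshape Eager}}
\newcommand{\Gap}{\text{\normalfont\scshape Gap}}
\newcommand{\Wait}{\text{\normalfont\scshape Wait}}
\setlist{itemsep=1pt,topsep=3pt}

\title{One Random Bit Beats Every Deterministic Algorithm\\ for Online TSP on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
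\maketitle

\begin{abstract}
In open online TSP on the half-line, a unit-speed server has to visit requests that are released over time and wants to finish as early as possible, at any position.
Balig\'acs, Disser, and Thelen gave a $1.75$-competitive algorithm and proved that no deterministic algorithm has a ratio below $1.6463$.
We pass this lower bound with an algorithm that flips one fair coin and has competitive ratio exactly $13/8=1.625$.
Hence randomization strictly helps on the half-line.
We also show that the simple lower bound of $3/2$ for randomized algorithms cannot be attained by an algorithm that moves deterministically until the first request.
Whether another algorithm attains it remains open.
\end{abstract}

\section{Introduction}

An instance of the open online traveling salesperson problem (TSP) on the half-line is a finite sequence of requests $q=(t_q,p_q)$, each with a release time $t_q\ge0$ and a position $p_q\ge 0$.
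A server starts at the origin and has maximum speed~$1$.
It serves $q$ by being at $p_q$ at time $t_q$ or later, and its cost is the time at which it has served everything.
An online algorithm hears of $q$ only at time $t_q$, while the offline optimum $\OPT$ knows the instance in advance.

A randomized algorithm $\ALG$ is \emph{$\rho$-competitive} if $\mathbb{E}[\ALG(I)]\le\rho\cdot\OPT(I)$ for every instance~$I$.
The instance does not depend on the random choices, that is, the adversary is oblivious.
The \emph{competitive ratio} of $\ALG$ is the infimum of these $\rho$.

We assume $t_q\ge p_q$ for all requests.
This is no restriction, since our algorithm may ignore $q$ until time $p_q$ and delaying the release in this way does not change $\OPT$.
Simultaneous requests are processed one by one.
The origin is the left end of the half-line.

\paragraph*{Our results}
Balig\'acs, Disser, and Thelen~\cite{BDT} showed that their deterministic algorithm \textsc{LeftGuard} is $1.75$-competitive.
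They also showed that every deterministic algorithm has competitive ratio at least $1.6463$ \cite[Theorem~3]{BDT}.
Our algorithm $\tandem$ (Algorithm~\ref{alg}) is better than both numbers.

\begin{theorem}\label{thm:main}
$\tandem$ uses a single fair random bit and has competitive ratio exactly $13/8=1.625$ for open online TSP on the half-line.
\end{theorem}

In particular, the randomized competitive ratio of the problem is strictly smaller than the deterministic one.
The algorithm simulates two servers, each of which serves all requests, and follows the one selected by the coin.
The servers are coordinated so that a new request cannot hit both of them at a bad moment.
Depending on the history, one of them either refuses to turn around or deliberately stays behind the other.

The natural target for randomized algorithms is $3/2$.
We do not reach it, and we identify one obstacle.

\begin{theorem}\label{thm:lower}
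Every randomized algorithm for open online TSP on the half-line has competitive ratio at least $3/2$.
No algorithm that moves deterministically until the first request is $3/2$-competitive.
\end{theorem}

The randomized competitive ratio therefore lies in $[3/2,13/8]$. Its exact value remains open.

\paragraph*{Related work}
Online TSP was introduced by Ausiello et al.~\cite{AFLST}.
Before~\cite{BDT}, the best bounds for the open version on the half-line were Lipmann's deterministic lower bound of $1.627$~\cite{Lipmann} and the upper bound of $2.04$ of Bjelde et al.~\cite{Bjelde}, which is tight for deterministic algorithms on the whole line.
In the closed version, where the server must end at the origin, the deterministic ratio on the half-line is $3/2$~\cite{Blom}.
Chen et al.~\cite{Chen} studied randomized algorithms, with and without waiting, for the closed version on the line.
We know of no earlier randomized algorithm for the open version on the half-line that beats the deterministic lower bound.

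Two ingredients of $\tandem$ are adapted from \textsc{LeftGuard}: the server stays below a line $x=\alpha t$, and it has deadlines for requests on its left.
Waiting at the origin for as long as the optimum permits is the idea of the \textsc{Lazy} algorithm~\cite{Lipmann,Lazy}.
Algorithms that use a constant number of random bits go back to Reingold, Westbrook, and Sleator~\cite{RWS}.
A separation between randomized and deterministic algorithms was recently also found for online graph exploration on cycles~\cite{BHV}.

\section{Warm-up: two servers instead of one}

For a server at position $x$ at time $t$, we call $v=t-x$ its \emph{lag} and put $u=t+x$.
Neither quantity ever decreases.
The lag is constant while the server moves right at unit speed, and $u$ is constant while it moves left at unit speed.
A server running right with lag $v$ reaches position $r$ at time $v+r$.
The lag of a request is $v_q=t_q-p_q$. The request appears to the left of the server exactly if $v_q>v$.

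The following example motivates the algorithm and is not used in the proofs.
Suppose that a server leaves the origin with lag $v\in[1,2]$ to serve the request $(1,1)$, and that the request $(2,0)$ follows.
Then $\OPT=2$, and the server needs time $3+\min\{v-1,2-v\}$.
The worst lag is $3/2$, with ratio $7/4$.
Two servers need total time at most $13/2=2\cdot\frac{13}8\OPT$ if one of them has lag at most $1$ and does not turn around, or if their lags differ by $1/2$.
$\tandem$ always keeps its servers in one of these two situations.
The difficulty is that waiting and refusing to turn are expensive if further requests appear on the right.

\section{Randomized algorithm for open online TSP on the half-line}

In this section we define $\tandem$ and prove Theorem~\ref{thm:main}.

\subsection{The algorithm \tandem}

$\tandem$ deterministically simulates two servers with positions $x_1,x_2$. We write $v_i=t-x_i$ and $u_i=t+x_i$.
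At time $0$ a fair coin decides which of them the real server follows.

\paragraph*{Requests and phases}
A request is \emph{pending} for a server if it has been released and this server has not served it.
It is a \emph{left-request} for a server if, at its release, it lies strictly to the left of the server and of all the server's pending requests.
\emph{Right-requests} are defined symmetrically.
If a server has pending requests on its left, then its latest left-request is a leftmost one among them.
Let $l_i$ be the position of this request, or $l_i=x_i$ if nothing is pending on the left.
The \emph{forced lag}
\[
\theta_i=t+x_i-2l_i\ \ge\ v_i
\]
is the lag that server $i$ has after clearing its left side immediately.
Note that $\theta_i>t$ is possible only if a request is pending on the left.

Let $R$ be the largest position and $V$ the largest lag of a request released so far. Both are initially $0$.
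A request that strictly increases $R$ is a \emph{record} and starts a new \emph{phase}.
We write $t_R$ for the release time of the current record, so that $R\le t_R\le R+V$.
A later request of the phase is \emph{deep} if its position is at most $\frac4{13}t_R$.

\paragraph*{Movement}
Server $i$ has a \emph{target lag} $\sigma_i$ and may be \emph{committed}.
If it has a pending request on its left and is not committed, it moves left at unit speed.
Otherwise it moves at unit speed towards the point
\[
\max\bigl\{0,\ \min\{t-\sigma_i,\ \max\{R,\tfrac38t\}\}\bigr\}
\]
and follows this point after reaching it.
A commitment ends when the server has no pending request on its right.

\paragraph*{Modes}
At any time the algorithm is in one of the modes $\Eager$, $\Gap$, and $\Wait$.
The time before the first record counts as a phase in mode $\Wait$ with $R=t_R=\sigma_1=\sigma_2=0$.
A phase is \emph{open} as long as the mode is not $\Wait$ and the record is pending for both servers.
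Each phase has a threshold $\Theta$.
In an open phase, let $\lambda_i=\max\{\sigma_i,v_i\}$ if server $i$ is committed, and $\lambda_i=\max\{\sigma_i,\theta_i\}$ otherwise.
This is the lag with which the server would reach $R$ if no further request arrived, so it is constant between requests.
Server $i$ is \emph{eager} if $\lambda_i\le\Theta$.
The \emph{leader} is the rightmost eager server, with ties broken arbitrarily.

\begin{algo}[$\tandem$]\label{alg}
A new request $q=(t,p)$ is processed as follows.
\begin{enumerate}
\item Every server for which $q$ is a right-request stops being committed.
\item If $q$ is a record, name the servers such that $\theta_1\le\theta_2$, put $\Theta=\max\{t_R,\theta_1\}$, and choose the mode and the targets from this table.
\[
\begin{array}{l|l|l|l}
\text{condition}&\text{mode}&\sigma_1&\sigma_2\\\hline
V<\frac9{13}R\text{ and }\theta_1\le t_R&\Eager&5R/8&5R/8\\[2pt]
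V<\frac9{13}R\text{ and }\theta_1>t_R&\Gap&5R/8&\Theta+R/2\\[2pt]
V\ge\frac9{13}R&\Wait&3R/2&2R
\end{array}
\]
\item If the phase is open, $q$ is deep, and $u_1,u_2\le t_R+R$, then \emph{switch} to mode $\Wait$, with targets $\sigma_1=3R/2$ and $\sigma_2=2R$.
\item Consider each server $i$ for which $q$ is a left-request and which has pending requests on its right, the rightmost at position $r$. From now on it is committed if and only if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $v_i\ge\sigma_i$, \ $x_i-p>r-x_i$, \ and \ $v_i+2(r-p)\le\frac74v_q$.
\item The phase is still open, $i$ was the leader just before $q$, and $t+x_i-2p>\Theta$.
\end{enumerate}
\end{enumerate}
\end{algo}

If (b) holds, we say that server $i$ \emph{postpones} $q$.
A server is \emph{postponing} if it postponed its latest left-request and did so in the current phase.

\begin{observation}\label{obs:basic}
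The following properties hold.
\begin{enumerate}[label=\roman*)]
\item At all times, $x_i\le\max\{R,\frac38t\}$ and $x_i\le\frac8{13}t$.
\item A server moves right only if $v_i\ge\sigma_i$. While $v_i<\sigma_i$, it moves left at unit speed or rests at the origin.
If $v_i\ge\sigma_i$, a request is pending on its right, and it is committed or has nothing pending on its left, then it moves right at unit speed.
\item No server is committed when a phase starts. If the phase starts in mode $\Eager$ or $\Gap$, then $t_R<\frac{22}{13}R$ and the record lies to the right of both servers. In mode $\Wait$ we have $V\ge\frac9{13}R$.
\item A request that causes a switch is a left-request for every committed server. In particular, no server is postponing in mode $\Wait$.
\end{enumerate}
\end{observation}
\begin{proof}
For i), use $\sigma_i\ge\frac58R$ and $\min\{t-\frac58R,R\}\le\frac8{13}t$.
Part ii) restates the movement rule.
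For iii), note that a record is a right-request for every committed server, that $t_R\le R+V$, and that a deep request has lag at least $\frac9{13}t_R$.
For iv), note that neither openness nor the condition $u_1,u_2\le t_R+R$ can be regained within a phase.
So only the first deep request of a phase can cause a switch, and it lies to the left of all earlier requests of the phase.
\end{proof}

For a left-request $q=(t,p)$ of server $i$, let $b_q$ be the lag with which $i$ would serve $q$ if no further request arrived. The server will be clear from context.
Thus $b_q=v_i+2(r-p)$ if $i$ commits, and $b_q=t+x_i-2p$ if it does not. (A committing server has $v_i\ge\sigma_i$, by rule~(a) or by Lemma~\ref{lem:post} below.)
Rule (a) and Observation~\ref{obs:basic}~i) give
\begin{equation}\label{eq:b}
b_q\le\tfrac74v_q\quad\text{if $q$ is not postponed,}\qquad
b_q\le\tfrac{21}{13}v_q\quad\text{if $i$ does not commit.}
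\end{equation}
Until the next left-request, a commitment can end but cannot begin. Hence
\begin{equation}\label{eq:thetab}
\theta_i\le b_q\quad\text{as long as $q$ is pending and is the latest left-request of $i$.}
\end{equation}

\subsection{Postponed requests and forced lags}

We first show that an open phase always has a leader.

\begin{lemma}\label{lem:leader}
In an open phase, some server is eager.
If the leader has $u\le t_R+R$, then so does the other server.
\end{lemma}
\begin{proof}
Server~1 is eager at the start.
There are no right-requests after the record while the phase is open.
On a left-request, the leader either commits, which does not increase its $\lambda$, or its new forced lag is at most $\Theta$.
So the leader stays eager.

Let $f$ be the leader and $k$ the other server. We may assume $x_k>x_f$.
Then $k$ is not eager, although $v_k<v_f\le\Theta$.
A server that moves right has $\lambda=v$.
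Thus $k$ has not moved right since it last was eager, or since $t_R$ if it has never been eager in this phase.
As $x_k>0$, the value $u_k$ has been constant during that time.
If $k$ was eager at some point, it was not the leader when it ceased to be eager, so $u_k\le u_f$ held then and still holds. This contradicts $x_k>x_f$.
Therefore $u_k=u_k(t_R)\le t_R+R$.
\end{proof}

\begin{lemma}\label{lem:post}
Suppose that a server with lag $v$ postpones $q$. Then:
\begin{enumerate}[label=\roman*)]
\item $\frac58R\le v\le\Theta$ and $v_q>\frac12(\Theta+v)\ge\frac12t_R+\frac5{16}R\ge\frac{13}{16}R$;
\item $b_q\le2v_q$ or $p_q>\frac4{13}R$, and in both cases $b_q\le\min\{\frac52v_q,\ \frac32v_q+\frac54R\}$.
\end{enumerate}
Moreover, as long as the mode is $\Gap$, server~1 postpones all left-requests that it receives before serving the record, and it runs to the record with lag exactly $\Theta$.
\end{lemma}
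\begin{proof}
The server is eager, so $v\le\Theta$.
Suppose that it has not moved right in this phase.
Then its $u$ is still the value from time $t_R$, which is at most $\min\{\frac{21}{13}t_R,\,t_R+R\}$.
Rule (b) gives $2p_q<u-t_R\le\frac8{13}t_R$, so $q$ is deep.
By Lemma~\ref{lem:leader}, step~3 would have caused a switch.
Hence the server has moved right, and $v\ge\frac58R$.
Rule (b) says that $2v_q-v>\Theta$, which proves i).

We have $b_q=v+2(R-p_q)$.
If $q$ is deep, then the absence of a switch and Lemma~\ref{lem:leader} give $u=2t_q-v>2R$, that is, $b_q<2v_q$.
Otherwise $p_q>\frac4{13}R$, and $v<2v_q-R$ gives $b_q<2v_q+\frac5{13}R$.
The last bound thus holds in both cases.
By i) it implies $b_q\le\frac52v_q$.
Averaging it with $b_q\le v_q+2R$ gives $b_q\le\frac32v_q+\frac54R$.

In mode $\Gap$, server~2 is never eager and cannot reach $R$ before time $\Theta+\frac32R$.
So server~1 is the leader.
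Its forced lag starts at $\Theta$, and a left-request increases it strictly.
Thus rule (b) applies to each of its left-requests that does not cause a switch.
By the first paragraph, none of these arrives before the server starts moving right.
It starts with lag $\Theta$ and does not turn before reaching $R$.
\end{proof}

A postponed request can leave a server with a large forced lag.
The next two lemmas show that the other server makes up for this.

\begin{lemma}\label{lem:other}
In a phase that starts in mode $\Eager$ or $\Gap$, we have $\theta_2(t_R)<\frac78t_R+\frac{35}{64}R$.
If server $i$ postpones $q$, then the other server $k$ satisfies
\[
\max\{\theta_k(t_R),\sigma_k\}\le\tfrac74v_q
\]
and is not postponing after $q$ has been processed.
In particular, at most one server is postponing at any time.
\end{lemma}
\begin{proof}
Since $t_R<\frac{22}{13}R$, we have $t_R+\frac13R<\frac78t_R+\frac{35}{64}R$.
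This proves the first claim if $\theta_2(t_R)\le t_R$.
Otherwise the latest left-request $q'$ of server~2 is pending at time $t_R$, and $v_{q'}<\frac9{13}R$.
If $b_{q'}\le2v_{q'}$, then \eqref{eq:thetab} gives $\theta_2(t_R)<\frac{18}{13}R<(\frac78+\frac{35}{64})R$.
If not, then $q'$ was postponed in an earlier phase, with record position $R'$.
Lemma~\ref{lem:post} gives $p_{q'}>\frac4{13}R'$ and $R'<\frac{16}{13}v_{q'}<\frac{144}{169}R$.
The server has not been to the right of $R'$ since then, so
\[
\theta_2(t_R)\le t_R+R'-2p_{q'}<t_R+\tfrac5{13}R'<t_R+\tfrac13R .
\]

By Lemma~\ref{lem:post}, $\frac74v_q>\frac78t_R+\frac{35}{64}R$.
This bounds $\theta_k(t_R)$ and the target $\frac58R$.
In mode $\Gap$ we have $v_q>\Theta>R$, which bounds the target $\Theta+R/2$.

Finally, suppose that $k$ is postponing a request $q'$ after $q$ has been processed.
Then $k$ is still committed and eager, and its lag is smaller than $v_{q'}$.
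The leader $i$ is not to the left of $k$, so its lag is also smaller than $v_{q'}$.
Hence $i$ has been to the right of $q'$ ever since $q'$ was released, and $q'$ is pending for $i$.
So $q$ lies to the left of $q'$ and is a left-request for $k$, a contradiction.
\end{proof}

Define the nondecreasing functions
\[
A(V,R)=\max\{\tfrac74V,\ \tfrac{13}{36}V+\tfrac54R\},\qquad
B(V,R)=\min\{\tfrac{26}9V,\ \tfrac32V+\tfrac54R\}.
\]

\begin{lemma}\label{lem:start}
At the start of every phase:
\begin{enumerate}[label=\roman*)]
\item if $\theta_1>t_R$, then $\theta_1\le\frac74V$;
\item $\theta_1\le A(V,R)$ and $\theta_2\le\max\{\frac58t_R,\ \frac74V,\ B(V,R)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\theta_1>t_R$, the latest left-requests of both servers are pending.
If one of them was not postponed, i) follows from \eqref{eq:b} and \eqref{eq:thetab}.
Otherwise, by Lemma~\ref{lem:other}, they were postponed in different phases.
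Let $k$ be the server that postponed first.
It has been moving left since the start of the phase in which the other request was postponed, so $\theta_k$ has not changed since then.
Lemma~\ref{lem:other} gives $\theta_k\le\frac74V$, which proves i).

In mode $\Gap$ we therefore have $R<\Theta\le\frac74V<\frac54R$, with $V$ taken at time $t_R$.
Consequently, targets do not decrease within a phase and never exceed $2R$. We also obtain
\begin{equation}\label{eq:targets}
\begin{aligned}
\Theta+\tfrac12R&\le B(V,R)&&\text{in mode }\Gap,\\
\tfrac32R\le A(V,R)\ \text{ and }\ 2R&\le B(V,R)&&\text{whenever }V\ge\tfrac9{13}R.
\end{aligned}
\end{equation}

We prove ii) by induction over the phases.
Let $X_i=b_q$ if the latest left-request $q$ of server $i$ came after the current record, and let $X_i=\theta_i(t_R)$ otherwise.
Once the left side is cleared, the lag grows only up to $\sigma_i$, or while the server follows the point $\max\{R,\frac38t\}$.
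So throughout the phase,
\[
\theta_i\le\max\{\tfrac58t,\ \sigma_i,\ X_i\}.
\]
The next record changes $\theta_i$ only if it is a left-request for $i$, and then $\theta_i\le\frac74V$.
The bound on $\theta_2$ at the next record now follows from \eqref{eq:b}, Lemma~\ref{lem:post}~ii), \eqref{eq:targets}, and the induction hypothesis.

For the bound on $\theta_1$, note that $\frac58t\le\frac58(R+V)\le A(V,R)$ at the next record.
It thus suffices to find one server with $\sigma_i,X_i\le A(V,R)$ at the end of the phase.
If no server is postponing then, server~1 qualifies, by \eqref{eq:b}, \eqref{eq:targets}, and induction.
Otherwise the server that is not postponing qualifies, by \eqref{eq:b} and Lemma~\ref{lem:other}.
\end{proof}

\subsection{Upper bound for the competitive ratio of \tandem}

Fix an instance, let $T=\OPT$, and let $c_1,c_2\ge T$ be the completion times of the two servers.
We have to prove
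\begin{equation}\label{eq:goal}
c_1+c_2\le\tfrac{13}4T .
\end{equation}
From now on $R$, $t_R$, $\Theta$, the names of the servers, and the word ``record'' refer to the last phase.
The targets $\sigma_i$, the mode, and the word ``postponing'' refer to the end of this phase, unless stated otherwise.

Suppose first that $T\ge4R$. At time $T$ all requests are known.
A server with nothing pending on its right then finishes within time $\frac38T$.
Any other server lies in $[0,R]$ and has lag at least $3R\ge\sigma_i$, so it finishes within time $2R$ after at most one turn.
Thus $c_i\le\frac32T$.
As the algorithm is invariant under scaling, we may therefore assume that
\[
R=1\le T<4 .
\]

Fix an optimal offline schedule that ends at time $T$ at the position $z\in[0,1]$ of its last request.
Let $\tau_q$ be the time at which it serves $q$, and let $\tau_R$ be this time for the record.
We call $q$ \emph{early} if $\tau_q\le\tau_R$, and \emph{late} otherwise.
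Put $w_q=1-p_q$.
Let $w$ be the largest $w_q$ over the requests of the last phase, and let $V_0$ be the value of $V$ at the start of this phase.

\begin{observation}\label{obs:opt}
The optimum satisfies the following bounds.
\begin{enumerate}[label=\roman*)]
\item For all $q$, we have $v_q\le\tau_q-p_q\le T-z$ and $t_q+p_q\le T+z$.
\item If $t_q\le t_{q'}$, then $T\ge t_q+|p_q-p_{q'}|$. Hence $T\ge1+V_0$ and $T\ge t_R+w$, and so $w\le\min\{1,T-1\}\le T/2$.
\item We have $T\ge\tau_R+1-z\ge2-z$. If $q$ is early, then $\tau_R\ge v_q+1$. If $q$ is late, then $T\ge\tau_q\ge\tau_R+w_q\ge t_R+w_q$.
\end{enumerate}
\end{observation}

All of these hold because the offline server needs time $|p_q-p_{q'}|$ between serving $q$ and serving $q'$.
We divide the budget in \eqref{eq:goal} into the two shares
\[
C_L=\tfrac74T-\tfrac34z\qquad\text{and}\qquad C_R=\tfrac32T+\tfrac34z ,
\]
whose sum is $\frac{13}4T$. Observation~\ref{obs:opt} gives
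\begin{equation}\label{eq:shares}
\begin{gathered}
T+\tfrac34v_q\le C_L\le\tfrac74T\quad\text{for all $q$},\\
C_R\ge\max\{\tfrac32T,\ T+1\},\qquad C_R\ge\tfrac32v_q+\tfrac94\quad\text{for early $q$}.
\end{gathered}
\end{equation}

We say that a server has a \emph{tail} if it receives a right-request after serving the record.
Server $i$ serves the record at some time $s\ge\min\{\sigma_i+1,\frac83\}\ge\frac{13}8$, because it either arrives from the left with lag at least $\sigma_i$ or satisfies $1\le x_i(t_R)\le\frac38t_R$.
A later right-request $q$ has $t_q\ge s$ and $t_q+p_q>s+1$. Therefore
\begin{equation}\label{eq:tail}
\text{a tail implies}\quad T\ge s\quad\text{and}\quad T+z>\tfrac{12}5 .
\end{equation}

We first bound the cost that is inherited from earlier phases or caused by the targets.
Put
\[
K_i=\max\{\theta_i(t_R),\sigma_i\}+1 .
\]

\begin{lemma}\label{lem:K}
We have $K_1+K_2\le\frac{13}4T$, and $\theta_i(t_R)+1\le C_R$ for $i=1,2$.
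\end{lemma}
\begin{proof}
Let $\omega=T-1$, so that $V_0\le\omega<3$ and $\frac74\omega\le B(\omega,1)$.
In mode $\Wait$ we have $\omega\ge\frac9{13}$: either $V_0\ge\frac9{13}$, or a deep request gives $w\ge1-\frac4{13}t_R$ and hence $T\ge1+\frac9{13}t_R$.
Lemma~\ref{lem:start} and \eqref{eq:targets} thus give
\[
K_1\le1+A(\omega,1)\qquad\text{and}\qquad K_2\le1+\max\{\tfrac58T,\ B(\omega,1)\}.
\]
If $K_2\le1+\frac58T$, then $K_1\le K_2\le\frac{13}8T$.
Otherwise we use $A(\omega,1)+B(\omega,1)\le\frac{13}4\omega+\frac54$, which holds because $\frac74+\frac32=\frac{13}{36}+\frac{26}9=\frac{13}4$.

If $\theta_i(t_R)\le t_R$, then $\theta_i(t_R)+1\le T+1\le C_R$.
Otherwise the latest left-request $q$ of $i$ is pending at time $t_R$.
If $q$ is late, then
\[
\theta_i(t_R)+1=t_R+w_q+x_i(t_R)-p_q\le T+\max\{1,\tfrac38T\}\le C_R .
\]
If $q$ is early, then $v_q<3$.
So \eqref{eq:b}, \eqref{eq:thetab}, and Lemma~\ref{lem:post} give $\theta_i(t_R)\le\frac32v_q+\frac54$, and \eqref{eq:shares} applies.
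\end{proof}

We call server $i$ \emph{settled} if $c_i\le K_i$. We call it \emph{regular} if it has the following three properties.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item $c_i\le C_L$.
\item $c_i\le\max\{\frac{13}8T,\ T-z+\frac32\}$.
\item If the server has no tail and $T<\frac83$, then $c_i\le\max\{T+w,\ 2T+2w-1-\sigma_i\}$.
\end{enumerate}
If $T+z\ge\frac{12}5$, then $\frac32-z\le\frac58(\frac{12}5-z)\le\frac58T$. Hence
\begin{equation}\label{eq:noncrit}
\text{a regular server has $c_i\le\tfrac{13}8T$ whenever $T+z\ge\tfrac{12}5$.}
\end{equation}

\begin{lemma}\label{lem:regular}
A server that is not postponing is settled or regular.
\end{lemma}
\begin{proof}
If $c_i=T$, the server is regular, so let $c_i>T$.
If it receives no left-request after the record, it clears its left side, waits for its target if necessary, and runs right. Thus $c_i\le K_i$.

Otherwise let $q=(t,p)$ be its last left-request, and let $x,v,u$ describe the server at time $t$.
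After serving $q$, the server either is finished, or finishes moving right with lag $\sigma_i$, or turns at $p$ and runs right at unit speed until it is finished.
In the second situation it is settled.
In the third, let $q'$ be the right-request at which it finishes, and put $r=p_{q'}$ and $D=r-p$.
We prove (R1) and (R2) in three cases.
By Observation~\ref{obs:opt}~i), the bound $c_i\le\tau_q+\frac32w_q$ implies (R2), and the bound $c_i\le T+\frac8{13}v_q$ implies both (R1) and (R2).

\emph{Case 1: the server finishes at $q$.}
If it did not commit, then $c_i\le t+\frac8{13}v_q$ by \eqref{eq:b}.
If it committed, the last two conditions of rule (a) give $c_i\le t+\frac32w_q$ and $c_i\le t+\frac34v_q$.

\emph{Case 2: $q'$ is released after $q$.}
Then $T\ge v_q+r$, so $c_i\le\frac74v_q+r\le T+\frac34v_q$, which gives (R1).
It also gives $c_i\le T+\frac34(T-r)$.
From time $t_{q'}$ on, the server is uncommitted and moves within $[0,r]$ with at most one turn, so $c_i\le T+2r$.
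Combining these two bounds with weights $\frac8{11}$ and $\frac3{11}$ gives $c_i\le\frac{17}{11}T<\frac{13}8T$.

\emph{Case 3: $q'$ is released before $q$.}
Then $q'$ is the rightmost pending request at time $t$, the server did not commit, and
\[
c_i=b_q+r=t+(x-p)+D .
\]
If $\tau_q\le\tau_{q'}$, then $T\ge v_q+r$ and $c_i\le T+\frac8{13}v_q$ by \eqref{eq:b}.
Otherwise $\tau_q\ge t_{q'}+D\ge r+D$, so $\tau_q-p\ge2D$.
It now suffices to show $c_i\le\tau_q+\frac32D$.
This gives (R2), and it gives (R1) because $\frac32D\le\frac34(\tau_q-p)\le\frac34(T-z)$.
One of the three conditions of rule (a) failed.
\begin{itemize}
\item If $x-p\le r-x$, then $c_i\le t+\frac32D$.
\item If $v+2D>\frac74v_q$, then $x-p=v_q-v<2D-\frac34v_q$. Hence
\[
c_i<p+\tfrac14v_q+3D\le\tau_q-\tfrac34(\tau_q-p)+3D\le\tau_q+\tfrac32D .
\]
\item If $v$ is below the target valid at time $t$, then $u$ has been constant since this target was set.
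If $q'$ was released at that moment or later, then $u\le t_{q'}+r$.
If it was released earlier, then the target was set by a switch and $q'$ is the record, so again $u\le t_R+1=t_{q'}+r$.
Thus $c_i=u-2p+r\le t_{q'}+2D\le\tau_q+D$.
\end{itemize}

It remains to prove (R3), where we have $x\le1$.
If the record is served by time $t$, then nothing is pending on the right from then on, and $c_i\le t+x-p\le T+w$.
Otherwise $c_i\le u-2p+1$. This is an equality if the server does not commit, and committing by rule (a) is cheaper.
If $v\ge\sigma_i$, then $u\le2T-\sigma_i$, which gives $c_i\le2T+2w-1-\sigma_i$.
If $v<\sigma_i$, then $u\le t_R+1$, either as in the last item above or because a switch is still to come.
Then $c_i\le t_R+2w\le T+w$.
\end{proof}

\begin{lemma}\label{lem:P}
Let server $i$ be postponing, with last left-request $q$.
If $q$ is early, then \eqref{eq:goal} holds.
If $q$ is late, then $c_i\le T+1+\Theta-t_R$.
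\end{lemma}
\begin{proof}
Let $v\le\Theta$ be the lag of the server when it postpones $q$.
It serves the record at time $v+1$, and it serves $q$ at time $v+1+w_q$ with lag $b_q=v+2w_q$.
Unless $c_i=T$, it either finishes there or finishes at time $b_q+r$ at a request $q'$ with position $r>p_q$ and $t_{q'}\ge v+1$.

Let $q$ be early.
Then $c_i\le\max\{T,b_q+1\}\le C_R$ by Lemma~\ref{lem:post} and \eqref{eq:shares}.
By Lemmas~\ref{lem:other} and~\ref{lem:regular}, the other server $k$ is regular or satisfies $c_k\le K_k\le\frac74v_q+1\le T+\frac34v_q$.
Either way $c_k\le C_L$.

Let $q$ be late, so that $\tau_q\ge t_R+w_q$.
Then $v+1+w_q\le\tau_q+1+\Theta-t_R$, which settles the case that the server finishes at $q$.
If it finishes at $q'$, then $c_i=v+1+w_q+(r-p_q)$.
For $\tau_q\le\tau_{q'}$ we use $T\ge\tau_q+r-p_q$.
For $\tau_q>\tau_{q'}$ we have $T\ge v+1+r-p_q$, and so $c_i\le T+w_q\le T+1$.
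\end{proof}

We now treat the three modes.
By Lemmas~\ref{lem:K} and~\ref{lem:P}, we may assume that the servers are not both settled, and that the last left-request of a postponing server is late.

\begin{lemma}\label{lem:eager}
Inequality \eqref{eq:goal} holds if the final mode is $\Eager$.
\end{lemma}
\begin{proof}
Here $\Theta=t_R$ and $\sigma_i=\frac58$.
A settled server has cost at most $C_R$ by Lemma~\ref{lem:K}, and a postponing server has cost at most $T+1\le C_R$ by Lemma~\ref{lem:P}.
So we are done if one server is regular and the other is settled or postponing. Two cases remain.

Suppose that both servers are regular.
By \eqref{eq:noncrit} we may assume $T+z<\frac{12}5$, so there are no tails by \eqref{eq:tail}.
By Lemma~\ref{lem:leader}, some server serves the record by time $t_R+1$.
If anything is pending for it at that moment, then its latest left-request belongs to the last phase, since otherwise it would have cleared its left side first.
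It therefore serves these requests by time $t_R+1+w\le T+1$, and it serves later ones by time $T+1$ as well.
So its cost is at most $C_R$, and the other server has cost at most $C_L$.

Suppose that one server is postponing $q$ and the other server $k$ is settled.
It suffices to show $K_k\le\frac94T-1$.
By Lemma~\ref{lem:post},
\[
2T\ge(t_R+w_q)+t_q=t_R+1+v_q>\tfrac32t_R+\tfrac{21}{16},
\]
which implies $\frac94T>t_R+2$.
This suffices if $\theta_k(t_R)\le t_R$.
Otherwise \eqref{eq:b}, \eqref{eq:thetab}, and Lemma~\ref{lem:post} give $\theta_k(t_R)\le\frac52V_0$.
As $V_0<1$, we obtain $K_k\le1+\frac52V_0\le\frac94(1+V_0)-1\le\frac94T-1$.
\end{proof}

\begin{lemma}\label{lem:wait}
Inequality \eqref{eq:goal} holds if the final mode is $\Wait$.
\end{lemma}
\begin{proof}
No server is postponing.
We have $T\ge\frac{22}{13}$, as shown in the proof of Lemma~\ref{lem:K}.
Hence $\sigma_1+1=\frac52\le\frac32T$, and $K_1\le C_R$ by that lemma.
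Likewise $K_2\le C_R$, unless $K_2=3$ and $T<2$.

If one server is settled and the other regular, we are therefore done unless server~1 is regular, $c_2\le3$, and $T<2$.
In that case server~1 has no tail, by \eqref{eq:tail}.
Then (R3) and $w\le T-1$ give
\[
c_1\le\max\{2T-1,\ 4T-\tfrac92\}\le\tfrac{13}4T-3 ,
\]
where the last step uses $\frac85\le T\le2$.

If both servers are regular, we may again assume that $T+z<\frac{12}5$ and that there are no tails.
By (R3), $c_2\le\max\{\frac32T,2T-1\}$.
For $T\le2$ we combine $c_2\le\frac32T$ with $c_1\le\frac74T$.
For $2<T<\frac{12}5$, property (R2) gives $c_1\le T+\frac32$, so $c_1+c_2\le3T+\frac12\le\frac{13}4T$.
\end{proof}

\begin{lemma}\label{lem:gap}
Inequality \eqref{eq:goal} holds if the final mode is $\Gap$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:start}, $1\le t_R<\Theta\le\frac74V_0<\frac54$. In particular $T\ge1+\frac47\Theta$.
We have $K_1=\Theta+1$. We also have $K_2=\Theta+\frac32$, since $\theta_2(t_R)<t_R+\frac12$ by Lemma~\ref{lem:other}.
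Server~1 serves the record at time $\Theta+1>2$. Server~2 serves it later and is not postponing.

Suppose that $T\ge2$ and $T+z\ge\frac{12}5$.
Then a settled server has cost below $\frac{11}4$, a postponing server has cost below $T+\frac54$, and \eqref{eq:noncrit} applies to a regular server.
So both costs are at most $\frac{13}8T$.

We may thus assume that $T<\frac{12}5$ and, by \eqref{eq:tail}, that there are no tails. Then
\[
c_1\le\max\{T+w,\ \Theta+1+w'\},\qquad
c_2\le\max\{T+w,\ 2T+2w-\tfrac32-\Theta,\ \Theta+\tfrac32\},
\]
where $w'=w_q$ if server~1 is postponing $q$, and $w'=0$ otherwise.
Both costs are at most $\frac74T$.
For server~1 this follows from $c_1\le T+\Theta$ and $\Theta\le\frac34(1+\frac47\Theta)$.
For server~2 it follows from (R1) or from $\Theta+\frac32\le\frac74(1+\frac47\Theta)$.
So we are done if one of the costs is at most $T+w\le\frac32T$.
Assume therefore that $c_1\le\Theta+1+w'$.

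If $c_2\le2T+2w-\frac32-\Theta$, then
\[
c_1+c_2\le2T+3w-\tfrac12\le2T+\tfrac54(1+w)\le\tfrac{13}4T .
\]
Otherwise $c_2\le\Theta+\frac32$.
As the servers are not both settled, server~1 is postponing a late request $q$, and it remains to show
\begin{equation}\label{eq:gap}
2\Theta+\tfrac52+w_q\le\tfrac{13}4T .
\end{equation}
Let $q'$ be the left-request pending for server~1 at time $t_R$, so that $\Theta=t_R+x_1(t_R)-2p_{q'}$.
If $q'$ is late, then $x_1(t_R)\le\frac8{13}t_R$ gives
\[
T\ge t_R+1-p_{q'}=1+\tfrac12\bigl(t_R-x_1(t_R)+\Theta\bigr)\ge\tfrac{31}{26}+\tfrac12\Theta .
\]
Together with $T\ge1+w_q$, this yields $\frac{13}4T\ge1+w_q+\frac{279}{104}+\frac98\Theta$.
This implies \eqref{eq:gap} because $\Theta<\frac54$.

If $q'$ is early, then $\Theta\le b_{q'}\le\frac52v_{q'}$ gives $T\ge\tau_R+w_q\ge1+\frac25\Theta+w_q$.
Moreover $v_q>\Theta$, so $T\ge t_q>\Theta+1-w_q$.
Adding these two inequalities with weights $\frac{17}8$ and $\frac98$ gives $\frac{13}4T\ge\frac{13}4+\frac{79}{40}\Theta+w_q$, which implies \eqref{eq:gap}.
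\end{proof}

\subsection{Lower bound for the competitive ratio of \tandem}

A single request shows that the analysis is tight.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expected cost of $\tandem$ is $\frac12(c_1+c_2)$.
By Lemmas~\ref{lem:eager}, \ref{lem:wait}, and~\ref{lem:gap}, this is at most $\frac{13}8\OPT$.
If the only request is $(1,1)$, then both servers are at $\frac38$ when it appears and serve it at time $\frac{13}8$, whereas $\OPT=1$.
\end{proof}

\section{General lower bound for randomized algorithms}

The first part of Theorem~\ref{thm:lower} is the one-request argument of \cite[Section~4]{BDT}, applied to the expected position.
For the second part, we drive the server to the origin and show that $3/2$ cannot be maintained from there.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m$ be the expected position at time $\frac23$ if no request has appeared before.
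The one-request instances $(\frac23,0)$ and $(\frac23,\frac23)$ both have $\OPT=\frac23$.
Their expected costs are at least $\frac23+m$ and $\frac43-m$.
So the ratio is at least $3/2$, and a $3/2$-competitive algorithm has $m=\frac13$.

Now suppose that a $3/2$-competitive algorithm moves deterministically until the first request, and release $(\frac23,0)$.
The cost is always at least $1$ and is at most $1$ in expectation.
Hence the server is almost surely at the origin at time $1$.
Next release $(1,1)$ and $(1.05,0)$, and call the resulting instance $I$.

If the request $(2,0)$ is added to $I$, then $\OPT=2$ and the cost is at least $3$.
So the cost is almost surely exactly $3$, which requires the server to be at position $1$ or $0$ at time~$2$.
Let $\pi$ be the probability that it is at position $1$.
In that event it has moved right throughout $[1,2]$, and $(1.05,0)$ is pending.
In the other event $(1,1)$ is pending.
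The instance $I$ itself also has $\OPT=2$.
Thus on $I$ the server almost surely crosses $[0,1]$ at unit speed between times $2$ and $3$.

If instead $(2.5,0)$ is added to $I$, then $\OPT=2.5$, and the costs in the two events are at least $3$ and $4$.
Hence $4-\pi\le3.75$, that is, $\pi\ge0.25$.

If instead $(2.35,1.3)$ is added to $I$, then $\OPT=2.35$, by leaving the origin at time $1.05$.
In the first event the server is at $0.65$ with requests pending at $0$ and $1.3$, so its cost is at least $4.3$.
In the second event its cost is at least $3.3$.
Hence $3.3+\pi\le3.525$, that is, $\pi\le0.225$. This is a contradiction.
\end{proof}

\end{document}
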